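# Beyond the first variation of the singular Yamabe energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graham proved that the obstruction to boundary smoothness in the singular Yamabe problem is the gradient of a conformally invariant energy of the boundary $\Sigma^n$. We extend this theorem to fully nonlinear variational equations, including the critical case $2k=n+1$, where the volume energy vanishes and a new energy is needed. We also compute the second variation at every hypersurface. For even $n$, round spheres are strict $C^1$-local extrema modulo Möbius transformations, with a two-sided stability estimate. For odd $n\ge3$, Graham's energy has no $C^1$-local extremum in any manifold. For every $n\ge 3$ it takes all real values on convex hypersurfaces.

## 1. Introduction

Let $(M^{n+1},\bar g)$, $n\ge2$, be a connected Riemannian manifold, and let $\Sigma$ be a closed embedded hypersurface with unit normal $\nu$. Boundaries are included by extending the manifold and taking $\nu$ inward. All data are smooth. With $r$ the signed distance to $\Sigma$, write
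$$\bar g=dr^2+h_r,\qquad h_r=h-2rL+O(r^2),\qquad H=\operatorname{tr}_hL .$$
Let $\mathring L$ be the trace-free part of $L$, let $\Delta=\Delta_h\le 0$, and let $\Sigma_f$ be the graph $\{r=f(x)\}$. Integrals over $\Sigma$ use $dv_h$.

The formal solution of $R(u^{-2}\bar g)=-n(n+1)$ has a first logarithmic term $\mathcal Lr^{n+2}\log r$ [ACF]. The energy $\mathcal E(\Sigma)$ is the coefficient of $\log(1/\epsilon)$ in the $u^{-2}\bar g$-volume of $\{\epsilon<r<\epsilon_0\}$. The main theorem of Graham [G1] states that, for a variation with normal speed $f$,
$$\dot{\mathcal E}=(n+2)(n-1)\int_\Sigma f\mathcal L. \tag{1}$$

### Previous results

Gover and Waldron [GW2] gave a second proof of (1), and Kushtagi and McKeown [KM] extended it to higher codimension.

Graham and Gursky [GG, §5] announced an analogue for the singular $v_k$-Yamabe problem, with constant $(n+2)(n+1-2k)$, and deferred the proof. They also announced that $\mathcal E=0$ when $2k=n+1$, proving this for $n=3$. They noted that their formula says nothing about $\mathcal L$ in that case. Li, Nguyen and Xiong [LNX] identified the obstruction for the $\sigma_k$-Loewner–Nirenberg problem in Euclidean domains, and recorded the question of a fully nonlinear analogue of (1).

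For even $n$, the leading term of $\mathcal L$ is a multiple of $\Delta^{n/2}H$ [GW1]. The energy is known explicitly for $n\le4$ [G1, GW2, BGW]. For $n=2$ it is the Willmore energy, up to normalization and a topological term.

For a different functional, the Graham–Witten energy, round spheres have nonnegative second variation [GR, T], and unboundedness is known in dimension four [GR, M]. I know of no general-dimensional results of this kind for $\mathcal E$.

### Statement of results

A tensor is *natural* if it is a linear combination of contractions of the metric, the curvature and its covariant derivatives. The following is a second-order version of a notion from [CLY].

**Definition.** A *variational curvature of weight $2k$*, $k\geq 1$, is a natural scalar $S$ such that $S(c^2g)=c^{-2k}S(g)$, $S=1$ on hyperbolic space, and
$$\partial_t|_{0}\,S(e^{2tw}g)=\operatorname{div}_g(T_g\nabla^g w)-2kS(g)w \tag{2}$$
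for all local metrics $g$ conformal to $\bar g$ or to a flat metric. Here $T_g$ is a natural symmetric endomorphism with $T_{c^2g}=c^{2-2k}T_g$.

The main examples are the following.

- Graham's case is $k=1$, with $S=-R/(n(n+1))$.
- The *$\sigma_k$-curvature* is $S=\sigma_k(A)/\binom{n+1}{k}$, where $A=-2g^{-1}P_g$ and $P$ is the Schouten tensor. We require $k\le2$ or $\bar g$ locally conformally flat. The Newton tensor of $A$ is then divergence free [V], and $T$ is a multiple of it.
- The normalized renormalized volume coefficients $v_k$ satisfy (2) by [G2]. Here $k\le n+1$, and $2k\le n+1$ if $n$ is odd.

Put $\kappa=2k/(n+1)$. A smooth function $u=r+O(r^2)$ is a *unit defining function* if $g=u^{-2}\bar g$ satisfies
$$S(g)=1+Bu^{n+1}$$
with $B$ smooth. Define $\mathcal L$ and $\mathcal E$ as before, using the equation $S=1$. Section 2 shows that
$$\mathcal B:=B|_\Sigma=\kappa(n+2)\mathcal L.$$
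Set
$$Dw=\operatorname{div}_g(T_g\nabla^gw)+\big[(n+1-2k)S(g)-(n+1)\big]w .$$
For $f\in C^\infty(\Sigma)$ there is $w_f$ such that $rw_f$ is smooth, $rw_f|_\Sigma=f$, and $Dw_f=O(r^{n+1})$. Define
$$\mathcal Jf=\big(u^{-n-1}Dw_f+f\,\partial_rB\big)\big|_\Sigma .$$

If $2k\ne n+1$, put
$$\mathcal W=\frac{\kappa}{n+1-2k}\,\mathcal E .$$
In Graham's case $\mathcal W=2\mathcal E/(n^2-1)$. If $2k=n+1$, assume as in [G1] that $\Sigma$ bounds a compact domain $\Omega$, with $\nu$ inward, and define $\mathcal W$ by formula (7) below.

**Theorem A.** *For every variational curvature, $\mathcal W$ is conformally invariant, and*
$$\dot{\mathcal W}=\int_\Sigma f\mathcal B$$
*for every variation with normal speed $f$. The differential operator $\mathcal J$ is formally self-adjoint and independent of choices. At every hypersurface, critical or not,*
$$\frac{d^2}{dt^2}\Big|_{0}\mathcal W(\Sigma_{tf})=\int_\Sigma\big(f\mathcal Jf-H\mathcal Bf^2\big).$$
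*If $2k=n+1$, then $\mathcal E=0$.*

For $k=1$ the first formula is (1). For $v_k$ with $2k\neq n+1$ it proves the formula announced in [GG].

For graphs over the round sphere we use the product metric on $\mathbb R\times\mathbb S^n$, identified conformally with $\mathbb R^{n+1}\setminus\{0\}$ by $(r,x)\mapsto e^{-r}x$. Write $\|\cdot\|_{(s)}$ for the $L^2$-Sobolev norm of order $s$.

**Theorem B.** *Let $n=2m$ and let $S$ be any variational curvature. Put $\mathcal W^*=(-1)^{m+1}\mathcal W$.*

1. *We have $\mathcal J=\kappa(n!!)^{-2}\Delta^{m+1}+$ lower order terms. Thus critical points of $\mathcal W^*$ have finite index and nullity. Those with positive definite second variation are strict $C^1$-local minimizers.*
2. *The round sphere is critical, and $\mathcal J$ acts on spherical harmonics of degree $\ell$ by*
$$(-1)^{m+1}\kappa\,(n!!)^{-2}\,(\ell-1)\ell(\ell+1)\cdots(\ell+n).$$
3. *There are $\delta,C>0$ with the following property. If $f\in C^\infty(\mathbb S^n)$ and $\|f\|_{C^1}<\delta$, then a Euclidean similarity maps $\Sigma_f$ to a graph $\Sigma_{\tilde f}$ with*
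$$C^{-1}\|\tilde f\|_{(m+1)}^2\le \mathcal W^*(\Sigma_f)-\mathcal W^*(\mathbb S^n)\le C\|\tilde f\|_{(m+1)}^2 .$$

**Theorem C.** *Let $n\ge3$ be odd.*

1. *For the $\sigma_k$-curvature with $1\le k\le n$, there is $c_{n,k}>0$ such that*
$$\mathcal J=c_{n,k}\,\mathring L^{ij}\nabla_i\nabla_j\Delta^{(n-1)/2}+\text{lower order terms}.$$
*Every critical hypersurface that is not totally umbilic has infinite index and infinite coindex.*
2. *Graham's energy has no $C^1$-local maximum or minimum in any $(M,\bar g)$.*

Part 1 includes $2k=n+1$. In that case it shows that the new energy is nonconstant, and that $\mathcal L$ does not vanish in general although $\mathcal E$ does.

**Theorem D.** *Let $n\ge3$ and let $\mathcal E$ be Graham's energy.*

1. *$\mathcal E$ takes every real value on smooth convex hypersurfaces of $\mathbb R^{n+1}$.*
2. *For every $(M,\bar g,\Sigma)$ and $c\in\mathbb R$, there are diffeomorphisms $\Psi_i$ of $M$ with $\mathcal E(\Psi_i\Sigma)=c$. They are isotopic to the identity, uniformly bi-Lipschitz, and supported in balls shrinking to a point.*

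In particular $\Psi_i\to\mathrm{id}$ in $C^{0,\alpha}$ for all $\alpha<1$. So for even $n\ge4$, the sphere extremizes Graham's energy among $C^1$-close embeddings but not among $C^{0,\alpha}$-close ones.

The new results are the critical energy, the second variation formula, and Theorems B–D. The one exception is the leading term in B(1) for $k=1$, which is implicit in [GW1].

## 2. Formal solutions and residues

### Formal solutions

Let $g=e^{2\omega}\bar g$. Give $\bar\nabla^j\omega$ weight $j$, for $j\ge1$, and give $\bar\nabla^i\overline{\mathrm{Rm}}$ weight $i+2$. Then $e^{2k\omega}S(g)$ and $e^{(2k-2)\omega}T_g$ are polynomials in these tensors, of weights $2k$ and $2k-2$.

Take $\omega=-\log|u|$, with $u=r+O(r^2)$ smooth. Each $u^j\bar\nabla^j\omega$ is smooth, and on $\Sigma$ it is a universal multiple of $dr^{\otimes j}$. Hence $S(g)$ and $T_g$ are smooth across $\Sigma$, where they take their hyperbolic values. These are $1$ and, by isotropy, a multiple of the identity.

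To find the multiple, apply (2) to the hyperbolic metrics $(y^0-t)^{-2}|dy|^2$. Here $w=1/y^0$ and $\Delta_gw=(n+1)w$, so $T_g|_\Sigma=\kappa\,\mathrm{Id}$.

We have
$$\operatorname{div}_g(T\nabla^gw)=u^2\,\overline{\operatorname{div}}(T\bar\nabla w)-(n-1)u\langle T\bar\nabla u,\bar\nabla w\rangle_{\bar g}. \tag{3}$$
Therefore, with $\theta=r\partial_r$, both $D$ and the operator in (2) have leading part
$$\kappa(\theta+1)(\theta-n-1) \tag{4}$$
at $r=0$. This shows that $w_f$ exists, that it is unique modulo $O(r^{n+1})$, and that the ambiguity does not affect $\mathcal Jf$.

Integrating (2) along the segment from $u$ to $u+ar^{j+1}$, $j\ge1$, shows that $S$ changes by
$$\kappa(j+1)(n+1-j)ar^j+O(r^{j+1}).$$
So unit defining functions exist and are unique modulo $O(r^{n+2})$, and $\mathcal B$ is well defined. By (4), adding $\mathcal Lr^{n+2}\log r$ changes $S$ by $-\kappa(n+2)\mathcal Lr^{n+1}+o(r^{n+1})$. Hence $\mathcal B=\kappa(n+2)\mathcal L$. Under $\bar g\mapsto e^{2\phi}\bar g$ we may take $u\mapsto e^\phi u$, so $\mathcal B\mapsto e^{-(n+1)\phi}\mathcal B$.

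We have $\mathcal E=\int_\Sigma v^{(n)}$, where $v^{(n)}$ is the coefficient of $r^n$ in $(u/r)^{-n-1}dv_{h_r}/dv_h$. The recursion for $u$ is polynomial. Together with the Riccati and Gauss equations and scaling, this gives:

**Locality.** *The function $v^{(n)}$ is a universal polynomial of weight $n$ in the tensors $\nabla^aL$ (weight $a+1$) and the tangential and normal components of $\bar\nabla^b\overline{\mathrm{Rm}}$ (weight $b+2$).*

Reversing $\nu$ replaces $(r,u)$ by $(-r,-u)$, and so multiplies $\mathcal E$ by $(-1)^n$.

### Residues

The following calculus is a variant of the distributional calculus of [GW2]. Call a field *meromorphic* if it becomes smooth near $\Sigma$ after multiplication by a power of $r$. For a meromorphic density $\alpha\sim\sum_j a_j(x)r^j\,dr\,dv_h$, put
$$\operatorname{Res}\alpha=\int_\Sigma a_{-1}.$$
With $dv_g:=u^{-n-1}dv_{\bar g}$, we have $\mathcal E=\operatorname{Res}dv_g$ for unit $u$.

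**Lemma 1.**

(a) *The residue depends only on $\alpha$ and the cooriented hypersurface.*

(b) *If $X$ is a meromorphic vector field, the Lie derivative $\mathrm{Lie}_X\alpha$ has residue zero. In particular, divergences have residue zero.*

(c) *If $\alpha_t=u_t^{-N}\eta_t$, with $u_t$ and $\eta_t$ smooth families and $u_t$ defining $\Sigma_t$, then $\frac{d}{dt}\operatorname{Res}_{\Sigma_t}\alpha_t=\operatorname{Res}_{\Sigma_t}\partial_t\alpha_t$.*

*Proof.* (a) The residue is the coefficient of $\log(1/\epsilon)$ in $\int_{\epsilon<r<\epsilon_0}\alpha$. For another defining function $\rho$, the condition $\rho>\epsilon$ reads $r>\epsilon b(x,\epsilon)$, with $b$ smooth and positive. None of the integrals $\int_\epsilon^{\epsilon b}r^jdr$ contains $\log\epsilon$.

(b) An $r$-derivative has no $r^{-1}$ term, and tangential divergences integrate to zero.

(c) Pull back by an isotopy $\Phi_t$ with $\Phi_t\Sigma=\Sigma_t$, generated by $X_t$. The pole is then fixed, so we may differentiate coefficientwise. Now use $\partial_t\Phi_t^*\alpha_t=\Phi_t^*(\partial_t\alpha_t+\mathrm{Lie}_{X_t}\alpha_t)$, together with (a) and (b). ∎

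## 3. Proof of Theorem A

Let $u_t$ be a smooth family of unit defining functions for $\Sigma_t=F_t(\Sigma)$. Any given unit $u$ can serve as $u_0$. Put $w=-\dot u/u$, so that $\dot g=2wg$. Differentiating $u_t\circ F_t=0$ gives $rw|_\Sigma=f$. Hence
$$\operatorname{Res}\big[(S-1)w\,dv_g\big]=\operatorname{Res}\big[Bw\,dv_{\bar g}\big]=\int_\Sigma f\mathcal B. \tag{5}$$
Since $(S-1)dv_g$ is smooth, we also have $\operatorname{Res}(S\,dv_g)=\mathcal E$.

### First variation when $2k\neq n+1$

By the last identity,
$$\mathcal W=\operatorname{Res}\Big[\Big(\frac{S}{n+1-2k}-\frac1{n+1}\Big)dv_g\Big].$$
By (2), the $t$-derivative of the bracket is $(S-1)w\,dv_g$ plus a divergence. Lemma 1 and (5) give the first variation. Conformal invariance follows from Lemma 1(a).

### First variation when $2k=n+1$

For a function $\omega$, put
$$\mu(\omega)=e^{(n+1)\omega}S(e^{2\omega}\bar g),\qquad \mathcal T(\omega)=e^{(n-1)\omega}T_{e^{2\omega}\bar g}.$$
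By §2, both are polynomials in derivatives of $\omega$ of positive order. Equation (2) becomes
$$\mu'(\omega)w=\overline{\operatorname{div}}\big(\mathcal T(\omega)\bar\nabla w\big). \tag{6}$$
Thus $\mu(\omega)-\mu(0)$ is the divergence of $\int_0^1\mathcal T(s\omega)\bar\nabla\omega\,ds$. For $\omega=-\log|u|$ this vector field is meromorphic. Therefore $\mathcal E=\operatorname{Res}(\mu(\omega)dv_{\bar g})=0$.

Adapting the primitive used on closed manifolds in [BV], define
$$K(\omega)=-\int_0^1(1-s)\big\langle\mathcal T(s\omega)\bar\nabla\omega,\bar\nabla\omega\big\rangle_{\bar g}\,ds,$$
$$\mathcal W=\operatorname{Res}\big[K(-\log|u|)\,dv_{\bar g}\big]-\int_\Omega S(\bar g)\,dv_{\bar g}. \tag{7}$$
The first integrand is meromorphic because $K$ involves only derivatives of $\omega$.

We compute the Euler–Lagrange expression of $K$. For smooth compactly supported $\omega$, equation (6) gives
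$$\int_MK(\omega)=\int_0^1(1-s)\int_M\omega\,\partial_s\mu(s\omega)\,ds=\int_0^1\!\!\int_M\omega\big(\mu(s\omega)-\mu(0)\big)\,ds.$$
Since $\mu'(s\omega)$ is self-adjoint, the derivative of this in a direction $w$ is
$$\int_0^1\!\!\int_Mw\,\partial_s\big[s(\mu(s\omega)-\mu(0))\big]ds=\int_Mw\big(\mu(\omega)-\mu(0)\big).$$
Euler–Lagrange expressions are local. So for all $\omega$ and $w$ we have the pointwise identity
$$K'(\omega)w=w\big(\mu(\omega)-\mu(0)\big)+\overline{\operatorname{div}}\,Y,$$
where $Y$ is linear in the jet of $w$ and polynomial in the derivatives of $\omega$ of positive order.

Take $\omega=-\log|u|$ and $w=-\dot u/u$, so that $Y$ is meromorphic. By Lemma 1, the first term of (7) has derivative
$$\operatorname{Res}(Sw\,dv_g)-\int_\Sigma fS(\bar g).$$
The bulk term contributes $+\int_\Sigma fS(\bar g)$. Moreover $(n+1)\operatorname{Res}(w\,dv_g)=\dot{\mathcal E}=0$. By (5), $\dot{\mathcal W}=\int_\Sigma f\mathcal B$.

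Applying this with $f=0$, along the segment between two unit defining functions, shows that (7) is independent of $u$.

For conformal invariance, a partition of unity reduces us to $e^{2\phi}\bar g$ with $\phi$ supported in a small coordinate ball. The density $f\mathcal B\,dv_h$ is conformally invariant. So $\mathcal W_{e^{2\phi}\bar g}-\mathcal W_{\bar g}$ is constant under isotopies of $\Omega$. Since $M$ is connected and $M\setminus\Omega\ne\emptyset$, some isotopy moves $\Omega$ off the ball, and there the difference is zero.

### Second variation

Let $\dot F=f\nu$. Differentiating $S(g_t)=1+B_tu_t^{n+1}$ gives
$$\operatorname{div}_g(T\nabla^gw)-2kSw=\dot Bu^{n+1}-(n+1)(S-1)w.$$
This says that $Dw=\dot Bu^{n+1}$. Hence $w$ is an admissible choice of $w_f$, and
$$\partial_t|_0(\mathcal B_t\circ F_t)=(\dot B+f\partial_rB)|_\Sigma=\mathcal Jf. \tag{8}$$
In particular $\mathcal J$ is independent of $u$. It is self-adjoint because
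$$\int_\Sigma f_1\,\big(u^{-n-1}Dw_{f_2}\big)\big|_\Sigma=\operatorname{Res}\big(w_{f_1}Dw_{f_2}\,dv_g\big),$$
and the right side is symmetric by Lemma 1(b).

Along $\Sigma_{tf}$, the normal speed is $f+O(t^2)$ and the area element is $(1-tHf+O(t^2))dv_h$. Differentiating the first variation formula and using (8) completes the proof. ∎

## 4. The operator $\mathcal J$

Expand $\kappa^{-1}D\sim\sum_{i\ge0}r^iD_i(\theta)$. Each $D_i$ is a polynomial in $\theta$ whose coefficients are differential operators on $\Sigma$ of order at most two. By (3), $D_1$ has order zero and $D_2-\Delta$ has order at most one.

Write $w_f=\sum_{j=0}^{n+1}r^{j-1}w_j$, with $w_0=f$, and put
$$Q_j=\sum_{i=1}^jD_i(j-i-1)\,w_{j-i}.$$
By (4),
$$j(n+2-j)w_j=Q_j\quad(1\le j\le n+1),\qquad \mathcal Jf=\kappa Q_{n+2}+f\partial_rB. \tag{9}$$

**Even $n$.** By induction, $Q_j$ has order at most $j$ in $f$, and only $\Delta w_{j-2}$ contributes at order $j$. Since $\prod_{j=2,4,\dots,n}j(n+2-j)=(n!!)^2$, we obtain the leading term in B(1). Finiteness of index and nullity follows from Gårding's inequality.

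**Proof of C(1).** By (8), under $\bar g\mapsto e^{2\phi}\bar g$ the operator $\mathcal J$ becomes $e^{-(n+1)\phi}\mathcal Je^{-\phi}$ plus a term of order zero. The asserted principal part scales in the same way. So we may choose $\bar g$ with $H=0$.

The transformation law of the Schouten tensor is
$$A=|du|^2\,\mathrm{Id}-2u\bar\nabla^2u-2u^2\bar P.$$
Since $H=0$, the choice $u=r$ already gives $S=1+O(r^2)$. Thus the unit defining function is $u=r+O(r^3)$, and $A=\mathrm{Id}+2r\mathring L+O(r^2)$. Linearizing the Newton tensor at the identity gives
$$\kappa^{-1}T=\mathrm{Id}-\tfrac{2(k-1)}n\,r\mathring L+O(r^2).$$
Also $h_r^{ij}=h^{ij}+2r\mathring L^{ij}+O(r^2)$ and $dv_{h_r}=(1+O(r^2))dv_h$. By (3), $D_1=0$ and
$$D_3=\tfrac{2(n+1-k)}{n}\,\mathring L^{ij}\nabla_i\nabla_j+\text{terms of order}\le1 .$$

In particular $w_1=0$. For odd $j\ge3$, induction gives
$$Q_j=\Delta w_{j-2}+\tfrac{2(n+1-k)}n\mathring L^{ab}\nabla_a\nabla_bw_{j-3}+\text{terms of order}\le j-2,$$
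with leading part a positive multiple of $\mathring L^{ab}\nabla_a\nabla_b\Delta^{(j-3)/2}f$. No cancellation occurs, because all the factors $j(n+2-j)$ in (9) are positive. Taking $j=n+2$ gives the formula.

Wherever $\mathring L\neq0$, the symbol takes both signs because $\mathring L$ is trace free. Test functions $\chi(x)\cos(\lambda x\cdot\xi)$, with $\lambda$ large and with disjoint small supports, give infinite-dimensional positive and negative subspaces. ∎

**Proof of B(2).** On $\mathbb R\times\mathbb S^n$ take $u=\sinh r$. Then $g$ is hyperbolic, so $B=0$ and the sphere is critical. With $\vartheta=u\partial_u$,
$$\kappa^{-1}D=\Delta_g-(n+1)=(\vartheta+1)(\vartheta-n-1)+u^2\big[\vartheta(\vartheta-n+1)+\Delta\big].$$
Let $f$ have degree $\ell$, and expand $w_f$ in powers of $u$ instead of $r$. Then (9) holds with
$$Q_j=-(\ell+j-3)(\ell+n+2-j)\,w_{j-2}.$$
As $j$ runs over $2,4,\dots,n+2$, the factors run once through $\ell-1,\ell,\dots,\ell+n$. ∎

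For $k=1$, the recursion (9) is an order $n+2$ version of the construction of conformal Laplacians in [GZ, GW1]. Symbols of the extrinsic operators of order at most $n$ were computed in [JO, CMY].

## 5. Local extremality in the $C^1$ topology

The integrand of $\mathcal W(\Sigma_f)$ is nonlinear in high derivatives of $f$, which $\|f\|_{C^1}$ does not control. Interpolation nevertheless controls the Taylor remainder.

**Lemma 2.** *Let $n=2m$. For $\|f\|_{C^1}$ small,*
$$\Big|\mathcal W(\Sigma_f)-\mathcal W(\Sigma)-\int_\Sigma f\mathcal B-\frac12\int_\Sigma(f\mathcal Jf-H\mathcal Bf^2)\Big|\le C\|f\|_{C^1}\|f\|^2_{(m+1)}.$$

*Proof.* Put $U=(f,\nabla f)$. The metric and normal of $\Sigma_f$ are smooth functions of $(x,U)$. Its second fundamental form and Christoffel symbols are affine in $\nabla U$. By locality, $\mathcal W(\Sigma_f)$ is a finite sum of terms
$$\int_\Sigma a(x,U)\cdot\nabla^{j_1}U\otimes\dots\otimes\nabla^{j_s}U,\qquad s\geq 0,\quad j_i\ge1,\quad\sum j_i\le2m,$$
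with $a$ smooth.

If some $j_i>m$, the other factors carry fewer than $m$ derivatives in total. Integrating by parts lowers $j_i$ by one and leaves at most $m$ derivatives on the other factors. Repeating this, we may assume that all $j_i\le m$.

Now Taylor expand each $a$ in $U$. This writes $\mathcal W(\Sigma_f)$ as a polynomial functional of degree at most two, plus a remainder. The remainder is bounded by finitely many terms
$$C\int_\Sigma\prod_{i=1}^s|\nabla^{j_i}U|,\qquad s\ge3,\quad0\le j_i\le m,\quad\sum j_i\le2m. \tag{10}$$

For $j/m\le\tau\le1$ we have
$$\|\nabla^jU\|_{L^{2/\tau}}\le C\|U\|_{L^\infty}^{1-\tau}\|U\|_{(m)}^{\tau}.$$
For $\tau=j/m$ this is the Gagliardo–Nirenberg inequality, for $\tau=1$ it is trivial, and Hölder's inequality gives the intermediate cases.

Choose $\tau_i\in[j_i/m,1]$ with $\sum\tau_i=2$. This is possible since $\sum j_i/m\le2\le s$. By Hölder's inequality, (10) is at most $C\|U\|_{L^\infty}^{s-2}\|U\|_{(m)}^2$, which is the required bound. Replacing $f$ by $tf$ and using Theorem A identifies the polynomial part. ∎

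At a critical point where the second variation of $\mathcal W^*$ is positive definite, ellipticity bounds it below by $c\|f\|^2_{(m+1)}$. Lemma 2 then completes the proof of B(1).

**Proof of B(3).** For small $(a,b)\in\mathbb R\times\mathbb R^{n+1}$, the similarity $y\mapsto e^a(y+b)$ maps $\Sigma_f$ to a graph $\Sigma_{\tilde f}$. As $(a,b,f)\to0$ in $\mathbb R^{n+2}\times C^1$, we have $\tilde f\to0$ in $C^1$, and $\partial_{(a,b)}\tilde f\to-(1,x)$ uniformly.

By the implicit function theorem, we can choose $(a,b)$, tending to zero with $\|f\|_{C^1}$, so that $\tilde f$ is orthogonal to the harmonics of degrees $0$ and $1$. By B(2), $(-1)^{m+1}\int\tilde f\mathcal J\tilde f$ is then comparable to $\|\tilde f\|_{(m+1)}^2$. Since $\mathcal W(\Sigma_f)=\mathcal W(\Sigma_{\tilde f})$, Lemma 2 gives both inequalities. ∎

## 6. Two cylinders with opposite energy

From now on $k=1$. For $1\le p<n$ and $q=n-p$, let $e_p$ be the constant value of $v^{(n)}$ on $\mathbb S^p\times\mathbb R^q\subset\mathbb R^{n+1}$, with inward normal.

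**Proposition 3.** *For every $n\ge3$, we have $e_1>0>e_2$.*

*Proof.* Replace $\mathbb R^q$ by a flat torus. The cylinder of radius $R$ then has energy $e_pR^{-q}$ times the area of the unit cylinder. Differentiating at $R=1$ and using Theorem A gives
$$qe_p=\tfrac12(n^2-1)\mathcal B. \tag{11}$$

Let $\rho$ be the distance to the axis, put $t=-\log\rho$, and write $u=\rho\,y(t)$. In flat space $S=|du|^2-\frac2{n+1}u\Delta_{\bar g}u$, so
$$(n+1)S=(n+1)y'^2-2yy''-2qyy'+(n+1-2p)y^2.$$
Let $y$ solve $y'=z(y)$ with $y(0)=0$, where $z=1+z_1y+\dots+z_ny^n$. Then
$$(n+1)S=(n+1-y\partial_y)(z^2)-2qyz+(n+1-2p)y^2. \tag{12}$$
The coefficients of $y,\dots,y^n$ vanish exactly when
$$z_1=\frac qn,\qquad z_2=\frac{p\,((n+1)p-2n)}{2n^2(n-1)},$$
and
$$z_j=\frac{q(j-1)}{n(n+1-j)}\,z_{j-1}-\frac12\sum_{\substack{a+b=j\\a,b\ge2}}z_az_b\qquad(3\le j\le n). \tag{13}$$
The coefficient of $y^{n+1}$ in (12) gives $(n+1)\mathcal B=-2qz_n$. By (11),
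$$e_p=-(n-1)z_n .$$

*The case $p=1$.* Here $z_2=-1/(2n^2)<0$. By (13) and induction, $z_j<0$ for $2\le j\le n$. So $e_1>0$.

*The case $p=2$.* Here $q=n-2$ and $z_2>0$, so the two terms in (13) compete. Write $z_j=(q/n)^j\,\xi_j\big/\binom{n-1}{j-1}$. Then $\xi_2=2/q^2$, and
$$\xi_j=\xi_{j-1}-\frac12\sum_{\substack{a+b=j\\a,b\ge2}}\gamma_{ab}\,\xi_a\xi_b,\qquad \gamma_{ab}=\frac{\binom{n-1}{j-1}}{\binom{n-1}{a-1}\binom{n-1}{b-1}} .$$

Count the triples of disjoint subsets, of sizes $a-1$, $b-1$ and $1$, in a set with $n-1$ elements. This gives
$$\binom{n-1}{j-1}(j-1)\binom{j-2}{a-1}\le\binom{n-1}{a-1}\binom{n-1}{b-1}(n+1-j).$$
We have $\binom{j-2}{a-1}\ge j-2$, and the sum has $j-3$ terms. Hence
$$\sum\gamma_{ab}\le\frac{(j-3)(n+1-j)}{(j-1)(j-2)}\le\frac q3 .$$

Suppose that $0<\xi_i\le\xi_2$ for $2\le i<j$. Then
$$0\le\xi_{j-1}-\xi_j\le\frac q6\,\xi_2^2=\frac{\xi_2}{3q}.$$
There are only $q$ steps, so induction gives $\frac23\xi_2\le\xi_j\le\xi_2$ for all $j\le n$. Thus $z_n>0$ and $e_2<0$. ∎

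For example, when $n=4$ the recursion gives $e_1=327/2048$ and $e_2=-35/384$.

## 7. Proofs of Theorems D and C(2)

**Proof of D(1).** We cap off long cylinders, as Martino [M] did for the four-dimensional Graham–Witten energy. Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi(1)=1$. For $\Lambda\ge1$, consider the convex body
$$C_\Lambda=\{(x',x'')\in\mathbb R^{p+1}\times\mathbb R^q:\ |x'|^2+\chi(|x''|-\Lambda)\le1\}.$$
Its boundary is the unit cylinder where $|x''|\le\Lambda$. The rest of the boundary has area $O(\Lambda^{q-1})$. There, uniformly in $\Lambda$, the defining function has gradient bounded below and derivatives of each order bounded above. By locality,
$$\mathcal E(\partial C_\Lambda)=e_p\,|\mathbb S^p|\,\omega_q\Lambda^q+O(\Lambda^{q-1}),$$
where $\omega_q$ is the volume of the unit $q$-ball.

By Proposition 3, this tends to $+\infty$ for $p=1$ and to $-\infty$ for $p=2$. Linear interpolation of gauge functions joins any two of these bodies through smooth convex bodies. So every real value is attained. ∎

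Write $\partial C_\Lambda=\Sigma_{f_\Lambda}$, and fix $x_*\in\mathbb S^p\times\{0\}$. Near $x_*$, the function $f_\Lambda$ is independent of $\Lambda$. Cutting it off there by a fixed cutoff changes the energy by a constant independent of $\Lambda$. Consequently
$$\mathcal E(\Sigma_f)\ \text{is unbounded above and below among } f\in C^\infty(\mathbb S^n)\text{ vanishing near }x_*. \tag{14}$$

The next lemma transplants these graphs into an arbitrary hypersurface.

**Lemma 4.** *Let $f\in C^\infty(\mathbb S^n)$ vanish near $x_*$, and let $\Sigma\subset(M,\bar g)$ be arbitrary. For small $\lambda>0$ there are flows $\Psi^s_\lambda$ on $M$, supported in balls of radius $O(\lambda)$ about a fixed point, such that for $|s|\le1$,*
$$\|\Psi_\lambda^s-\mathrm{id}\|_{C^1}\le C|s|,\qquad \lim_{\lambda\to0}\mathcal E(\Psi^s_\lambda\Sigma)=\mathcal E(\Sigma)+\mathcal E(\Sigma_{sf})-\mathcal E(\mathbb S^n).$$
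*Here $\Sigma_{sf}$ is the graph over $\mathbb S^n$, and $C$ is independent of $\lambda$.*

*Proof.* Take a compactly supported $\eta(r)$ equal to $1$ for $|r|\le\max|f|$. The flow $\Psi^s$ of $\eta(r)f(x)\partial_r$ maps $\mathbb S^n$ to $\Sigma_{sf}$ for $|s|\le1$, and it fixes a neighborhood of $x_*$. Conjugate by a Möbius map that sends $x_*$ to infinity and the unit ball to $\{y^0>0\}$. Then $\Psi^s$ is supported in a ball $\{|y|<R\}$.

Choose coordinates $y$ on $M$, centered at a point of $\Sigma$, in which $\Sigma=\{y^0=0\}$, $\nu$ points into $\{y^0>0\}$, and $\bar g_{\alpha\beta}(0)=\delta_{\alpha\beta}$. Put $\Psi_\lambda^s(y)=\lambda\Psi^s(y/\lambda)$, extended by the identity. The $C^1$ bound is immediate.

By locality and scale invariance, $\mathcal E(\Psi_\lambda^s\Sigma)-\mathcal E(\Sigma)$ is the difference of the integrals of $v^{(n)}$ over $\Psi^s\{y^0=0\}$ and $\{y^0=0\}$ inside $\{|y|<R\}$, computed in the metric $\bar g_{\alpha\beta}(\lambda y)dy^\alpha dy^\beta$. These metrics converge smoothly to the Euclidean metric. So the difference has a limit that does not depend on $(M,\bar g,\Sigma)$.

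To evaluate the limit, take $M=\mathbb S^{n+1}$, with $\Sigma$ an equator and $y$ a stereographic chart. Every $\Psi_\lambda^s\Sigma$ is then a Möbius image of $\Sigma_{sf}$. So the limit is $\mathcal E(\Sigma_{sf})-\mathcal E(\mathbb S^n)$. ∎

**Proof of D(2).** If $c=\mathcal E(\Sigma)$, use the identity. Otherwise, by (14) and Lemma 4, choose $f$ so that $c$ lies between $\mathcal E(\Sigma)$ and $\mathcal E(\Psi^1_\lambda\Sigma)$ for all small $\lambda$. By continuity, $\mathcal E(\Psi_\lambda^{s(\lambda)}\Sigma)=c$ for some $s(\lambda)\in[0,1]$. The $C^1$ bound applies to these maps and to their inverses $\Psi_\lambda^{-s(\lambda)}$. Let $\lambda\to0$. ∎

**Proof of C(2).** Let $n$ be odd. By (14), choose $f$ vanishing near $x_*$ with $\mathcal E(\Sigma_f)\ne0$. Put $\varphi(s)=\mathcal E(\Sigma_{sf})$.

In the product metric on $\mathbb R\times\mathbb S^n$, the integrand of $\varphi$ is a polynomial in $s$ and $(1+s^2|\nabla f|^2)^{\pm1/2}$, with smooth coefficients on $\mathbb S^n$. Hence $\varphi$ is real analytic on $\mathbb R$.

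The isometry $r\mapsto-r$ maps $\Sigma_{sf}$ to $\Sigma_{-sf}$ with the normal reversed. Since $n$ is odd, $\varphi(-s)=-\varphi(s)$. Thus $\varphi$ is odd, analytic and not identically zero, so it takes both signs arbitrarily close to $s=0$.

Fix such an $s$, and then take $\lambda$ small in Lemma 4. This produces hypersurfaces arbitrarily $C^1$-close to $\Sigma$ with larger energy, and others with smaller energy. ∎
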